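\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\nrm}{\trianglelefteq}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Structure criteria for surface invariants]{A short proof of the structure criteria for the surface invariants of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two-dimensional Dijkgraaf--Witten theory attaches to a finite group $G$ a number $q_h(G)$ for each genus $h$, and $q_1(G)$ is the commuting probability. Schroeder and Tong-Viet showed that the values of $q_h$ at $\mr{D}_8$, $\mr{S}_3$, $\mr{A}_4$ and $\mr{A}_5$ are the sharp thresholds for commutativity, nilpotency, supersolvability and solvability. We give a short proof of their theorem from textbook group theory and character theory. No result on the commuting probability is assumed, so the classical genus one criteria, including Dixon's bound $1/12$, are proved along the way. The same method gives their criterion for a Sylow subgroup to be normal.
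\end{abstract}

\maketitle

\section{Introduction}

A finite group in which many pairs of elements commute has a restricted structure. The usual measure of this is the commuting probability $d(G)=k(G)/|G|$, where $k(G)$ counts the conjugacy classes of $G$. Schroeder and Tong-Viet \cite{ST} studied it as the first member of the family
\[
 q_h(G)=\frac1{|G|}\sum_{\chi\in\Irr(G)}\chi(1)^{2-2h},\qquad h=1,2,\dots.
\]
Up to a power of $|G|$, this is the number that Dijkgraaf--Witten theory with gauge group $G$ assigns to a closed orientable surface of genus $h$. In genus one, it has long been known that $G$ is
\begin{enumerate}[nolistsep,label=(\alph*)]
\item abelian when $d(G)>5/8$ (Gustafson \cite{Gu});
\item nilpotent when $d(G)>1/2$ (Lescot \cite{Le});
\item supersolvable when $d(G)>1/3$ (Barry, MacHale and N\'{\i} Sh\'e \cite{BMN});
\item solvable when $d(G)>1/12$ (Dixon \cite{Di}).
\end{enumerate}
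The main theorem of \cite{ST} extends these four statements to every genus. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{t:main}
For every integer $h\ge1$, a finite group $G$ is
\begin{enumerate}[nolistsep,label=(\alph*)]
\item abelian if $q_h(G)>q_h(\mr{D}_8)$;
\item nilpotent if $q_h(G)>q_h(\mr{S}_3)$;
\item supersolvable if $q_h(G)>q_h(\mr{A}_4)$;
\item solvable if $q_h(G)>q_h(\mr{A}_5)$.
\end{enumerate}
\end{theorem}

The proof in \cite{ST} takes results on $d(G)$ as input and analyzes a minimal counterexample to each part. It uses the structure of minimal non-nilpotent groups for (b), the classification of minimal non-supersolvable groups and the $k(GV)$-theorem for (c), and the determination of the perfect groups with $d(G)>1/20$ for (d). The genus one inputs take work themselves. Lescot, Nguyen and Yang \cite{LNY} replaced the computer calculations of \cite{BMN} by an isoclinism reduction and a case analysis of $G'$, and Dixon's proof draws on the theory of matrix groups (see the discussion in \cite{Sen}).

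We use none of these results. The proof rests on three observations. First, $q_h(G)$ is the probability that a product of $h$ random commutators is trivial, so it cannot decrease when we pass to a quotient. Second, an irreducible representation that is nontrivial on a noncyclic minimal normal subgroup has degree at least $3$. With these two facts, part (c) follows from $\sum\chi(1)^2=|G|$ as directly as (a) and (b) do. Third, column orthogonality at a single involution shows that the nontrivial character degrees of a nonabelian simple group $S$ of even order add up to at most $|S|/4$. This estimate is exact for $\mr{A}_5$, and it leads to (d).

The method also gives the second theorem of \cite{ST}. The original proof has nine steps and uses Theorem~\ref{t:main}, Dixon's bound, and a theorem of Feit and Thompson on linear groups of small degree.

\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{t:sylow}
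For every prime $p$ and every integer $h\ge1$, a finite group $G$ with $q_h(G)>(1+p^{1-2h})/(p+1)$ has a normal Sylow $p$-subgroup.
\end{theorem}

\begin{remark}
Most of our ingredients are old. The probabilistic meaning of $q_h$ is the formula of Frobenius \cite{Fr} and Mednykh \cite{Me}. Monotonicity for subgroups is \cite[Lemma 2.2]{ST}, whose short argument we repeat. Lemma~\ref{l:count} is the familiar estimate for $d(G)$ in terms of $|G'|$ (see \cite[Lemma 2(vi)]{GR}, and compare \cite[Remark 2.5]{ST}), written for any genus and any normal subgroup. The determinant argument in Lemma~\ref{l:minimal} is the standard way to show that a simple group has no irreducible character of degree~$2$. Bounds for character degree sums of nonsolvable groups are also known; see \cite{MN}. Our contribution is the way these tools are combined, in particular the proof of (c) and the derivation of Dixon's bound in Lemma~\ref{l:dixon}, which we have not seen elsewhere.
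\end{remark}

\begin{remark}
The inequality $q_h(G)\le q_h(G/\mathbf{Z}(G))$ is left open in \cite[Remark 1.8]{ST}, and it is a special case of Lemma~\ref{l:section}. Our proof of that lemma uses that $h$ is an integer, as it is in the theorems above. We do not consider the variants in \cite{ST} involving real exponents, Brauer characters or class sizes.
\end{remark}

Section~\ref{s:prelim} contains the general lemmas. Theorem~\ref{t:main} is proved in Section~\ref{s:criteria}. Section~\ref{s:sylow}, which is independent of Section~\ref{s:criteria}, proves Theorem~\ref{t:sylow}. Neither the classification of finite simple groups nor the odd order theorem is needed.

\medskip\noindent\textbf{Notation.}
Groups are finite, characters are complex, and $h$ is a positive integer. We write $G'$ for the derived subgroup of $G$ and $\mr{D}_8$ for the dihedral group of order $8$. A section of $G$ is a quotient of a subgroup of $G$. For $N\nrm G$, we let $\Irr(G|N)$ be the set of irreducible characters of $G$ whose kernel does not contain $N$.

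\section{Preliminaries}\label{s:prelim}

We first record the textbook facts on simple groups that will be used.

\begin{lemma}\label{l:facts}
Let $S$ be a nonabelian simple group.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item No conjugacy class of $S$ other than $\{1\}$ has prime power size.
\item Either $S\cong\mr{A}_5$ or $|S|\ge80$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Burnside's theorem \cite[Theorem 3.9]{I94}. By the $p^aq^b$-theorem \cite[Theorem 3.10]{I94}, if $|S|<80$ then $|S|\in\{30,42,60,66,70,78\}$. A group of twice odd order has a subgroup of index $2$, so $|S|=60$. Then $S\cong\mr{A}_5$ by \cite[\S4.5, Proposition 23]{DF}.
\end{proof}

The next lemma lets us replace a group by any of its sections.

\begin{lemma}\label{l:section}
If $X$ is a section of $G$, then $q_h(G)\le q_h(X)$.
\end{lemma}

\begin{proof}
Let $H\le G$ and $\psi\in\Irr(H)$. By Frobenius reciprocity, the irreducible constituents of $\psi^G$ have degree at least $\psi(1)$, so there are at most $[G:H]$ of them. Every $\chi\in\Irr(G)$ is a constituent of some $\psi^G$. Hence $\sum_\chi\chi(1)^{2-2h}\le[G:H]\sum_\psi\psi(1)^{2-2h}$, that is, $q_h(G)\le q_h(H)$.

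For quotients, we use the Frobenius--Mednykh formula: $q_h(G)$ is the probability that
\begin{equation}\label{e:surface}
 [x_1,y_1]\cdots[x_h,y_h]=1
\end{equation}
for independent, uniformly distributed $x_i,y_i\in G$. For $N\nrm G$, the images of these elements in $G/N$ are independent and uniform, and they satisfy \eqref{e:surface} whenever the elements themselves do. Thus $q_h(G)\le q_h(G/N)$.

For completeness we recall why the formula holds. Put $c=|G|^{-2}\sum_{x,y}xyx^{-1}y^{-1}$, a central element of $\C G$, and let $\rho$ afford $\chi\in\Irr(G)$. Summing over $x$ by Schur's lemma gives $\rho(c)=(|G|\chi(1))^{-1}\sum_y\chi(y)\rho(y^{-1})$. This scalar matrix has trace $1/\chi(1)$, so it equals $\chi(1)^{-2}I$. The probability of \eqref{e:surface} is the coefficient of $1$ in $c^h$, which is $|G|^{-1}\sum_\chi\chi(1)\chi(c^h)=q_h(G)$.
\end{proof}

For positive integers $m$ and $n$, define
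\[
 \beta_h(m,n)=\frac1m+\Big(1-\frac1m\Big)\frac1{n^{2h}}.
\]

\begin{lemma}\label{l:count}
Let $N\nrm G$ with $|N|\ge m$. If $\chi(1)\ge n$ for all $\chi\in\Irr(G|N)$, then $q_h(G)\le\beta_h(m,n)$.
\end{lemma}

\begin{proof}
The number $q_h(G)$ is the average of $\chi(1)^{-2h}$ with respect to the weights $\chi(1)^2/|G|$, which add up to $1$. The characters of $G/N$ have total weight $1/|N|$ and satisfy $\chi(1)^{-2h}\le1$. All the others satisfy $\chi(1)^{-2h}\le n^{-2h}$. So $q_h(G)\le\beta_h(|N|,n)\le\beta_h(m,n)$.
\end{proof}

The last lemma of this section serves for both supersolvability and solvability.

\begin{lemma}\label{l:minimal}
Let $N$ be a noncyclic minimal normal subgroup of $G$, and let $\chi\in\Irr(G|N)$. Then $\chi(1)\ge3$, and $\chi(1)-\chi(t)\ge4$ for every involution $t\in N$.
\end{lemma}

\begin{proof}
Let $\rho$ afford $\chi$. By minimality, $\rho$ is faithful on $N$. The elements of $N$ that act as scalars form a cyclic normal subgroup of $G$, which must be trivial. The linear character $\det\rho$ of $G$ cannot be faithful on the noncyclic group $N$, so by minimality it is trivial on~$N$.

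Let $t\in N$ be an involution, and let $a$ be the multiplicity of $-1$ as an eigenvalue of $\rho(t)$. Since $\rho(t)$ is nonscalar of determinant $1$, the number $a$ is even and $0<a<\chi(1)$. Hence $\chi(1)\ge3$ and $\chi(1)-\chi(t)=2a\ge4$.

It remains to exclude $\chi(1)\le2$ when $|N|$ is odd. In that case $N$ has no irreducible character of degree $2$, so $\rho(N)$ is diagonal in a suitable basis. But a finite diagonal subgroup of $\mr{SL}_1(\C)$ or $\mr{SL}_2(\C)$ is cyclic, and $N$ is not.
\end{proof}

\section{The four structure criteria}\label{s:criteria}

We prove each part of Theorem~\ref{t:main} in contrapositive form. The character degrees of $\mr{D}_8$, $\mr{S}_3$ and $\mr{A}_4$ are $(1,1,1,1,2)$, $(1,1,2)$ and $(1,1,1,3)$, so
\[
 q_h(\mr{D}_8)=\beta_h(2,2),\qquad q_h(\mr{S}_3)=\beta_h(3,2),\qquad q_h(\mr{A}_4)=\beta_h(4,3).
\]

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
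If $G$ is nonabelian, then $|G'|\ge2$. The characters in $\Irr(G|G')$ are nonlinear, so $q_h(G)\le\beta_h(2,2)$ by Lemma~\ref{l:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
If $G$ is not nilpotent, then $G'$ is not central, so $|G'|\ge3$. Now Lemma~\ref{l:count} gives $q_h(G)\le\beta_h(3,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
If $G$ is not supersolvable, then it has a noncyclic chief factor $N/M$, necessarily of order at least $4$. By Lemma~\ref{l:minimal}, the characters in $\Irr(G/M\,|\,N/M)$ have degree at least $3$. Lemmas~\ref{l:section} and~\ref{l:count} give $q_h(G)\le q_h(G/M)\le\beta_h(4,3)$.
\end{proof}

For solvability we begin with simple groups in genus one, where the statement is due to Dixon \cite{Di}.

\begin{lemma}\label{l:dixon}
If $S$ is a nonabelian simple group, then $d(S)\le1/12$.
\end{lemma}

\begin{proof}
Write $k=k(S)$, and recall that $|S|\ge60$. If $|S|$ is odd, then every nontrivial class has size at least $15$ by Lemma~\ref{l:facts}(a), and so $k\le(|S|+14)/15\le|S|/12$.

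Otherwise $S$ contains an involution $t$. Let $n_1,\dots,n_{k-1}$ be the degrees of the nontrivial irreducible characters. Column orthogonality and Lemma~\ref{l:minimal}, with $N=G=S$, show that all $n_i\ge3$ and that
\begin{equation}\label{e:sum}
 |S|=\sum_{\chi\in\Irr(S)}\chi(1)\big(\chi(1)-\chi(t)\big)\ge4\sum_i n_i.
\end{equation}
If $\sum_i(n_i-3)\le2$, then all $n_i\le5$, and
\[
 |S|=1+3\sum_i n_i+\sum_i n_i(n_i-3)\le1+\tfrac34|S|+10.
\]
This gives $|S|\le44$, which is false. Hence $\sum_i(n_i-3)\ge3$, and \eqref{e:sum} yields
\[
 3k=3(k-1)+3\le\sum_i n_i\le\frac{|S|}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
If $G$ is not solvable, then it has a nonabelian composition factor $S$. By Lemma~\ref{l:section}, it is enough to show that $q_h(S)\le q_h(\mr{A}_5)$. The character degrees of $\mr{A}_5$ are $1,3,3,4,5$, so for $h=1$ this is Lemma~\ref{l:dixon}.

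Let $h\ge2$, and put $x=3^{2-2h}\le1/9$. By Lemma~\ref{l:facts}(b), we may assume that $|S|\ge80$. Lemmas~\ref{l:minimal} and~\ref{l:dixon} give
\[
 q_h(S)\le\frac{1+(k(S)-1)x}{|S|}\le\frac{1-x}{80}+\frac{x}{12}
 =\frac{1+2x}{60}-\frac{1-9x}{240}\le\frac{1+2x}{60}<q_h(\mr{A}_5).\qedhere
\]
\end{proof}

\section{The criterion for a normal Sylow subgroup}\label{s:sylow}

Call a group $p$-closed if its Sylow $p$-subgroup is normal. The threshold in Theorem~\ref{t:sylow} equals $\beta_h(p+1,p)$, so Lemma~\ref{l:count} is again the natural tool.

\begin{proof}[Proof of Theorem~\ref{t:sylow}]
Suppose that $G$ is not $p$-closed. We show that $q_h(G)\le\beta_h(p+1,p)$. By Lemma~\ref{l:section}, we may assume that all sections of $G$ of smaller order are $p$-closed. In particular, $G$ has no nontrivial normal $p$-subgroup. Let $P$ be a Sylow $p$-subgroup and $N$ a minimal normal subgroup of $G$.

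\medskip
\textbf{Case 1:} $N<G$. Then $N$ is $p$-closed, and hence has order prime to $p$. Since $G/N$ is $p$-closed, $PN\nrm G$. If $PN$ were proper, then $P$ would be characteristic in $PN$ and so normal in $G$. Thus $G=PN$.

For each prime $r$ dividing $|N|$, the number of Sylow $r$-subgroups of $N$ is prime to $p$, so $P$ normalizes one of them. The subgroups chosen in this way generate $N$, so one of them, say $R$, does not normalize $P$. Then $PR$ is not $p$-closed, whence $G=PR$ and $N=R$. As $N$ is minimal normal, it is abelian.

The subgroup $[N,P]\le N$ is nontrivial and normal in $G=PN$, so it equals $N$. Therefore $P$ fixes no nontrivial linear character of $N$, and every $P$-orbit of such characters has size at least $p$. It follows that $|N|\ge p+1$ and, by Clifford's theorem, that $\chi(1)\ge p$ for all $\chi\in\Irr(G|N)$. Now apply Lemma~\ref{l:count}.

\medskip
\textbf{Case 2:} $N=G$. Then $G$ is nonabelian simple and $p$ divides $|G|$. We first bound $|G|$ as in the proof of \cite[Lemma 2.3]{ST}. By a theorem of Burnside \cite[Theorem 5.13]{I08}, a Sylow subgroup that is central in its normalizer has a normal complement. Hence $|\mathbf{N}_G(P)|\ne p$, and Sylow's theorem gives $|G|\ge2p(p+1)\ge(p+1)^2$.

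Suppose that $C$ is a nontrivial class with $|C|\le p+1$. Since $G$ acts faithfully on $C$ by conjugation, an element $u$ of order $p$ acts as a $p$-cycle. By Lemma~\ref{l:facts}(a), we have $|C|=p+1$, so $u$ commutes with some $y\in C$. A $p$-cycle generates its own centralizer in $\mr{S}_{p+1}$. Thus $\langle y\rangle=\langle u\rangle=\mathbf{C}_G(y)$ and $|G|=p(p+1)$, a contradiction.

So all nontrivial classes have size at least $p+2$, and $k(G)\le(|G|+p+1)/(p+2)$. This is at most $|G|/(p+1)$ because $|G|\ge(p+1)^2$. Finally,
\[
 q_h(G)\le d(G)\le\frac1{p+1}<\beta_h(p+1,p).\qedhere
\]
\end{proof}

\end{document}
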